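\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{constr}[thm]{Construction}
\newenvironment{construction}[1]{\begin{constr}[for Problem~\ref{#1}]}{\qed\end{constr}}

\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\DFL}{\mathsf{DFL}}
\newcommand{\FinLim}{\mathsf{FinLim}}
\newcommand{\ov}{\overline}

\title{A short proof of the internal language theorems\\ for univalent categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
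An internal language theorem matches a class of categories with the models of a type theory.
Building on Clairambault and Dybjer, van der Weide established such theorems in univalent foundations, as biequivalences between bicategories of univalent categories and of comprehension categories.
They range from categories with finite limits to elementary toposes with a universe.
We give a short proof of all of them.
A single equalizer shows that every context morphism is a projection, with no use of identity types or $\Sigma$-types.
It follows that the comprehension data on a finitely complete category, on a functor preserving finite limits, and on a natural transformation each form a contractible type.
The two sides of each theorem are then equal by the univalence axiom, so that no pseudofunctor, pseudotransformation, or modification has to be constructed.
\end{abstract}

\tableofcontents

\section{Introduction}

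\textbf{Extensional type theory} and categories with finite limits describe the same structure.
A context is an object, a type in a context is a morphism into that object, and substitution is pullback.
Seely~\cite{See84} proposed this correspondence for locally Cartesian closed categories, and Hofmann~\cite{Hof94} repaired its treatment of substitution.
Clairambault and Dybjer~\cite{CD14} then made it an \textbf{internal language theorem}: a biequivalence between a bicategory of categories and a bicategory of models of type theory.

\paragraph{Univalent Categories.}
In univalent foundations, a category is \textbf{univalent} when its identifications of objects are its isomorphisms.
Van der Weide~\cite{vdW} proved internal language theorems for nine classes of univalent categories, listed in Table~\ref{tab}, with comprehension categories as the models.

That proof has two main parts.
The first, which follows Clairambault and Dybjer, shows that every context morphism is isomorphic to the projection of a type.
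One derives identity types, forms the $\Sigma$-type of preimages, and builds an isomorphism by hand.
The second part is bicategorical.
One constructs two pseudofunctors and two pseudotransformations, and inverts the latter by proving that the bicategories are univalent and by analyzing their adjoint equivalences.
Each extension lifts all of this to a displayed biequivalence, and the last extension also needs a coherence theorem for biequivalences.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|c}
Categories & Type formers & Section\\
\hline
Finite limits & unit, $\times$, equalizers, $\Sigma$ (together: DFL) & \ref{sec:lex}\\
Locally Cartesian closed & DFL, $\Pi$ & \ref{sec:lccc}\\
Pretoposes & DFL, $0$, $+$, quotients & \ref{sec:topos}\\
Arithmetic pretoposes & DFL, $0$, $+$, quotients, $\mathbb N$ & \ref{sec:topos}\\
$\Pi$-pretoposes & DFL, $\Pi$, $0$, $+$, quotients & \ref{sec:topos}\\
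Toposes & DFL, $\Pi$, $0$, $+$, quotients, $\Omega$ & \ref{sec:topos}\\
Toposes with $\mathbb N$ & DFL, $\Pi$, $0$, $+$, quotients, $\Omega$, $\mathbb N$ & \ref{sec:topos}\\
Finite limits and a family of types & DFL, a family of types & \ref{sec:fam}\\
Toposes with $\mathbb N$ and a universe & as for toposes with $\mathbb N$, a universe & \ref{sec:univ}
\end{tabular}
\caption{The nine internal language theorems}\label{tab}
\end{table}

\paragraph{Contributions.}
We prove all nine theorems, in the following form.

\begin{thm}\label{thm:main}
Fix a row of Table~\ref{tab}.
The univalent categories in the left column and the democratic full univalent comprehension categories with the type formers in the middle column form equal displayed bicategories over the bicategory of univalent categories.
In particular, passing to the category of contexts is a biequivalence between their total bicategories.
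\end{thm}

The proof shortens both parts of the earlier one.
For the first part, we note that a morphism $\Delta\to\Gamma$ is the equalizer, in the slice over $\Gamma$, of two morphisms $\Gamma\times\Delta\rightrightarrows\Gamma\times\Gamma$.
Democracy makes both products into types, so the equalizer is a type too (Proposition~\ref{prop:eso}).
This argument needs fewer hypotheses, and it shows that unit types, product types, and $\Sigma$-types are redundant (Remark~\ref{rem:redundant}).

The second part is replaced by a uniqueness argument.
Both bicategories consist of categories with extra data, so we fix the category or functor and compare the data.
The comprehension data turn out to be unique (Propositions~\ref{prop:obj} and~\ref{prop:mor}).
For the first seven rows, it is then enough to check that two properties of categories and functors are logically equivalent.
The last two rows involve data that are not unique, and there we translate between two ways of writing the same equations.

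\paragraph{Conventions.}
We work in univalent foundations~\cite{HoTT}, without choice or excluded middle.
From~\cite{vdW} we take the definitions of the bicategories being compared, and none of the results.
Proof relevant statements are posed as Problems and solved by Constructions.
Unlike the proof in~\cite{vdW}, ours has not been checked in a proof assistant.

\paragraph{Overview.}
Sections~\ref{sec:uf} and~\ref{sec:models} fix the setting.
Section~\ref{sec:lex} contains the core of the argument, and Sections~\ref{sec:lccc} to~\ref{sec:univ} derive the other rows.
Section~\ref{sec:related} discusses earlier work.

\section{Structured Categories in Univalent Foundations}\label{sec:uf}

We write $f\cdot g$ for ``first $f$, then $g$''.
Categories and displayed categories lie in a fixed universe, and the types of structures on them lie in a larger one.
Besides elementary category theory, we use two standard facts.
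\begin{itemize}
\item[(U1)] Let $X$ be an object of a univalent category.
The type of pairs of an object $Y$ and an isomorphism $X\cong Y$ is contractible.
The same holds for types and equivalences, for categories and isomorphisms of categories, and for families of any of these~\cite[Section~5.8 and Lemma~9.4.15]{HoTT}.
Hence, in a construction for all such pairs, we may assume that $Y$ is $X$ and that the isomorphism is the identity.
\item[(U2)] In a univalent category, a structure that is determined up to isomorphism by a universal property, such as the limit of a given diagram, forms a proposition.
So do the left adjoints, and the right adjoints, of a given functor between univalent categories~\cite[Lemma~5.2]{AKS15}.
\end{itemize}

\subsection{Displayed Categories}
A \textbf{displayed category} $\D$ over $\C$ has a type $\D(\Gamma)$ of objects over each $\Gamma:\C$ and a set $A\to_s B$ of morphisms over each $s:\Delta\to\Gamma$~\cite{AL19}.
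Morphisms over identities are \textbf{vertical}, and they form the fibers $\D[\Gamma]$.
We call $\D$ univalent if its fibers are.
A \textbf{cleaving} chooses Cartesian morphisms $\ov s:s^*A\to_s A$.
It induces functors $s^*$ between fibers, determined by $s^*(v)\cdot\ov s=\ov s\cdot v$.

The displayed category $\C^\downarrow$ has the morphisms into $\Gamma$ as its objects over $\Gamma$, and commuting squares as its morphisms.
Its fibers are the slices $\C/\Gamma$, its Cartesian morphisms are the pullback squares, and it is univalent if $\C$ is.
A functor $F$ induces a displayed functor $F^\downarrow$, whose fiber functors we write as $F/\Gamma$.

\subsection{Structures}
\begin{defi}
A \textbf{structure} $S$ is a displayed bicategory~\cite{AFMVW21} over the bicategory of univalent categories whose types of displayed 2-cells are propositions.
It thus consists of
\begin{enumerate}
\item a type $S(\C)$ for each univalent category $\C$;
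\item a type $S_F(x,y)$ for each functor $F:\C_1\to\C_2$ and all $x:S(\C_1)$ and $y:S(\C_2)$;
\item a proposition $S_\tau(f,g)$ for each $\tau:F\Rightarrow G$ and all $f:S_F(x,y)$ and $g:S_G(x,y)$;
\item identities $\id_x:S_{\id}(x,x)$ and composites $f\cdot h:S_{F\cdot H}(x,z)$;
\item proofs that the propositions in (3) hold for identity transformations, unitors, associators, and their inverses, and are closed under vertical composition and whiskering.
\end{enumerate}
Its \textbf{total bicategory} $\int S$ has objects $(\C,x)$, 1-cells $(F,f)$, and as 2-cells those $\tau$ that satisfy~$S_\tau$.

An \textbf{isomorphism} $e:S\cong T$ consists of equivalences $S(\C)\simeq T(\C)$ and $S_F(x,y)\simeq T_F(ex,ey)$ such that
\[
S_\tau(f,g)\leftrightarrow T_\tau(ef,eg),\qquad e(\id_x)=\id_{ex},\qquad e(f\cdot h)=ef\cdot eh.
\]
\end{defi}

Each bicategory in Table~\ref{tab}, as defined in~\cite{vdW}, becomes one of the form $\int S$ when its nested pairs are rebracketed.
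The next construction is the only bicategorical argument that we need.

\begin{problem}\label{prob:sip}
Given $e:S\cong T$, to construct an identification $S=T$ and a biequivalence $\int S\to\int T$ that sends $(\C,x)$ to $(\C,ex)$, $(F,f)$ to $(F,ef)$, and $\tau$ to $\tau$.
\end{problem}

\begin{construction}{prob:sip}\label{con:sip}
Apply (U1) to components (1), (2), and (3) in turn.
We may then assume that $S$ and $T$ share these components and that $e$ is the identity on them.
The two equations for $e$ now say that component (4) agrees, and component (5) is a proposition.
So we may assume that $T$ is $S$ and that $e$ is the identity, and we take the identity biequivalence.
\end{construction}

To prove Theorem~\ref{thm:main}, it thus suffices to give an isomorphism of structures for each row.
Call $S$ a \textbf{property} if all $S(\C)$ and $S_F(x,y)$ are propositions and every $S_\tau(f,g)$ holds.
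An example is $\FinLim$: categories that have finite limits, and functors that preserve them.
Two properties are isomorphic as soon as they hold for the same categories and the same functors, since the two equations for $e$ are then equations in propositions.

\section{Bicategories of Comprehension Categories}\label{sec:models}

We recall the models from~\cite[Sections~3--5]{vdW}.
All our comprehension categories are full and univalent, so we build this into the definition.

\begin{defi}
A \textbf{comprehension category} on a univalent category $\C$ consists of a terminal object $1$, a univalent displayed category $\D$ over $\C$ with a cleaving, and a fully faithful displayed functor $\chi:\D\to\C^\downarrow$ over the identity that preserves Cartesian morphisms.
The objects of $\D$ are called \textbf{types}.
For $A:\D(\Gamma)$ we write $\pi_A:\Gamma.A\to\Gamma$ for $\chi(A)$, and we call it a \textbf{projection}.

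A \textbf{morphism} from $\chi_1$ to $\chi_2$ over $F:\C_1\to\C_2$ consists of a displayed functor $\ov F:\D_1\to\D_2$ over $F$ and isomorphisms $F_\chi(A):F(\Gamma.A)\cong F\Gamma.\ov FA$ in $\C_2/F\Gamma$ such that
\begin{equation}\label{eq:mor}
F(\chi_1\varphi)\cdot F_\chi(B)=F_\chi(A)\cdot\chi_2(\ov F\varphi)\qquad\text{for all }\varphi:A\to_s B.
\end{equation}
Moreover, $F$ has to preserve terminal objects, and $\ov F$ has to preserve Cartesian morphisms.
Identity morphisms have $F_\chi=\id$, and composites have $(F\cdot H)_\chi(A)=H(F_\chi(A))\cdot H_\chi(\ov FA)$.

A \textbf{2-cell} over $\tau:F\Rightarrow G$ is a displayed natural transformation $\ov\tau:\ov F\Rightarrow\ov G$ over $\tau$ such that
\begin{equation}\label{eq:cell}
F_\chi(A)\cdot\chi_2(\ov\tau_A)=\tau_{\Gamma.A}\cdot G_\chi(A).
\end{equation}
\end{defi}

\begin{prop}\label{prop:cell}
Given morphisms from $\chi_1$ to $\chi_2$ over $F$ and $G$, there is exactly one 2-cell between them over each $\tau:F\Rightarrow G$.
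\end{prop}

\begin{proof}
The morphisms $F_\chi(A)^{-1}\cdot\tau_{\Gamma.A}\cdot G_\chi(A)$ lie over $\tau_\Gamma$, and they are natural in $A$ by~\eqref{eq:mor}.
As $\chi_2$ is fully faithful, they are the images of a unique natural family $\ov\tau_A$.
\end{proof}

Consider a pullback square $p\cdot f=q\cdot g$ in $\C$.
If $f^*$ and $q^*$ have left adjoints $\Sigma_f$ and $\Sigma_q$, or right adjoints $\Pi_f$ and $\Pi_q$, then the isomorphism $p^*f^*A\cong q^*g^*A$ has the respective mates
\begin{equation}\label{eq:bc}
\Sigma_q(p^*B)\to g^*(\Sigma_fB),\qquad g^*(\Pi_fB)\to\Pi_q(p^*B).
\end{equation}
The \textbf{Beck--Chevalley condition} for these adjoints says that the mate is invertible.

\begin{defi}
A comprehension category is \textbf{DFL} if it is equipped with the following.
\begin{itemize}
\item \textbf{Fiberwise limits}: each fiber has a terminal object, binary products, and equalizers, and each $s^*$ preserves them. The projection of each terminal type is invertible.
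\item \textbf{Strong $\Sigma$-types}: each $\pi_A^*$ has a left adjoint $\Sigma_A$ with unit $\eta$, these adjoints satisfy the Beck--Chevalley condition, and each $\chi(\eta_B\cdot\ov{\pi_A}):\Gamma.A.B\to\Gamma.\Sigma_AB$ is invertible.
\item \textbf{Democracy}: each $X:\C$ comes with a type $\widehat X:\D(1)$ and an isomorphism $X\cong 1.\widehat X$.
\end{itemize}
The structure $\DFL$ consists of the DFL comprehension categories, the morphisms whose fiber functors preserve the three kinds of limits, and all 2-cells.
\end{defi}

\begin{exa}\label{exa:can}
Let $\C$ be univalent with finite limits.
Then $\id:\C^\downarrow\to\C^\downarrow$, with a cleaving given by pullbacks, is DFL.
Indeed, the slices have finite limits, and their terminal objects are the isomorphisms.
Each $s^*$ preserves limits, since composition with $s$ is left adjoint to it.
These adjoints satisfy the Beck--Chevalley condition by the pasting lemma for pullbacks, and $\chi(\eta_B\cdot\ov{\pi_A})$ is an identity.
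For $\widehat X$ we take $X\to 1$.
We call this the \textbf{canonical} comprehension category on $\C$.
\end{exa}

\section{The Internal Language of Finitely Complete Categories}\label{sec:lex}

We show that Example~\ref{exa:can} is the only example, and that its morphisms are the evident ones.

\subsection{Every Morphism is a Projection}

\begin{prop}\label{prop:eso}
Suppose that a comprehension category is democratic, and that its fibers have equalizers which are preserved by substitution.
Then every $s:\Delta\to\Gamma$ is isomorphic in $\C/\Gamma$ to a projection.
\end{prop}

\begin{proof}
For $X,\Theta:\C$, let $X_\Theta:\D(\Theta)$ be the substitution of $\widehat X$ along $\Theta\to1$.
Since $\chi$ sends Cartesian morphisms to pullbacks, $\Theta.X_\Theta$ is a product $\Theta\times X$ whose first projection is $\pi_{X_\Theta}$.
In particular, $\pi_{1_\Theta}$ is invertible.

We first show that $\chi:\D[\Gamma]\to\C/\Gamma$ preserves equalizers.
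For each $t:\Theta\to\Gamma$ we have bijections
\[
\D[\Theta](1_\Theta,t^*A)\;\cong\;(1_\Theta\to_tA)\;\cong\;(\pi_{1_\Theta}\to_t\pi_A)\;\cong\;(\C/\Gamma)(t,\pi_A),
\]
natural in $A:\D[\Gamma]$.
They are given by composing with the Cartesian morphism $\ov t$, by applying $\chi$, and by precomposing with the inverse of $\pi_{1_\Theta}$.
The leftmost functor of $A$ preserves equalizers, because $t^*$ does.
So the rightmost one does too, for every $t$, and this is the claim.

Now consider the following fork in $\C/\Gamma$, where $p_1$ and $p_2$ are the product projections:
\[
\Delta\xrightarrow{\ \langle s,\id\rangle\ }\Gamma\times\Delta
\;\underset{\langle p_1,\,p_2\cdot s\rangle}{\overset{\langle p_1,\,p_1\rangle}{\rightrightarrows}}\;\Gamma\times\Gamma.
\]
It is an equalizer, since a morphism $\langle t,h\rangle$ equalizes the pair exactly when $t=h\cdot s$.
As $\chi$ is full, the pair is the image of a pair $\Delta_\Gamma\rightrightarrows\Gamma_\Gamma$ in $\D[\Gamma]$.
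Let $E$ be the equalizer of the latter.
Then $\pi_E$ and $s$ are equalizers of the same pair, so they are isomorphic.
\end{proof}

\subsection{Uniqueness of the Comprehension Data}

\begin{prop}\label{prop:obj}
If $\DFL(\C)$ has an inhabitant, then $\C$ has finite limits and that inhabitant equals the canonical one.
Hence $\DFL(\C)$ is a proposition, which holds if and only if $\C$ has finite limits.
\end{prop}

\begin{proof}
Let $\chi:\D\to\C^\downarrow$ be DFL.
Projections have pullbacks along all morphisms, so $\C$ has all pullbacks by Proposition~\ref{prop:eso}.
It also has a terminal object, and so it has finite limits.

Given $s:\C/\Gamma$, take a type $E$ with $\pi_E\cong s$.
Since $\C/\Gamma$ is univalent and $\chi$ is fully faithful,
\[
\sum_{A:\D(\Gamma)}(s=\pi_A)\;\simeq\;\sum_{A:\D(\Gamma)}(\pi_E\cong\pi_A)\;\simeq\;\sum_{A:\D(\Gamma)}(E\cong A).
\]
The last type is contractible by (U1).
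Thus $\chi$ is an equivalence on objects as well as on morphisms.
By (U1) we may assume that $\D$ has the objects and morphisms of $\C^\downarrow$ and that $\chi$ is the identity on them.
Functoriality of $\chi$ then says that identities and composites agree too.
Hence $(\D,\chi)=(\C^\downarrow,\id)$.

The remaining data are unique.
The terminal object, the cleaving (a choice of pullbacks), the limits in the slices, and the left adjoints are unique by (U2), and the conditions on them are propositions.
The democracy datum for $X$ amounts to an object $Y$ with an isomorphism $X\cong Y$, which is unique by (U1).
The last sentence of the statement now follows with Example~\ref{exa:can}.
\end{proof}

\begin{prop}\label{prop:mor}
The type $\DFL_F(\chi_1,\chi_2)$ is a proposition, which holds if and only if $F$ preserves finite limits.
If $\chi_1$ and $\chi_2$ are canonical, then its only possible inhabitant is $(F^\downarrow,\id)$.
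\end{prop}

\begin{proof}
By Proposition~\ref{prop:obj} we may assume that $\chi_1$ and $\chi_2$ are canonical.
For each $A:\C_1/\Gamma$, the pair $(\ov FA,F_\chi(A))$ is an object of $\C_2/F\Gamma$ with an isomorphism from $F^\downarrow A$.
By (U1) we may assume that it is $(F^\downarrow A,\id)$.
Then~\eqref{eq:mor} says that $\ov F$ and $F^\downarrow$ agree on morphisms.
So the type of pairs $(\ov F,F_\chi)$ satisfying~\eqref{eq:mor} is contractible, with center $(F^\downarrow,\id)$.

Three propositions remain: $F$ preserves terminal objects, $F^\downarrow$ preserves Cartesian morphisms, and each $F/\Gamma$ preserves finite limits.
The first two together say that $F$ preserves finite limits.
They imply the third, because $F/\Gamma$ then preserves pullbacks and the terminal object $\id_\Gamma$.
\end{proof}

\begin{problem}\label{prob:lex}
To construct an isomorphism $\DFL\cong\FinLim$.
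\end{problem}

\begin{construction}{prob:lex}\label{con:lex}
By Propositions~\ref{prop:obj}, \ref{prop:mor}, and~\ref{prop:cell}, $\DFL$ is a property, and it holds for the same categories and functors as $\FinLim$.
\end{construction}

This proves the first row of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:redundant}
The proof that $\C$ has finite limits and that $(\D,\chi)=(\C^\downarrow,\id)$ used only the hypotheses of Proposition~\ref{prop:eso}.
So democracy and fiberwise equalizers already make a comprehension category DFL.
In type theoretic terms, the context $\Gamma.A.B$ is represented by a closed type, and $\Sigma_AB$ is the subtype of its elements that lie over the given point of $\Gamma$.
\end{rem}

\section{The Internal Language of Categories with Dependent Products}\label{sec:lccc}

The next six rows restrict $\DFL$ and $\FinLim$ by further propositions on objects and 1-cells.
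The resulting structures are again properties, so we only have to show that the added propositions are logically equivalent.
By Propositions~\ref{prop:obj} and~\ref{prop:mor}, it suffices to do this in the \textbf{canonical case}, where $\D[\Gamma]$ is $\C/\Gamma$, substitution is pullback, and the fiber functors of a morphism are the functors $F/\Gamma$.

\begin{defi}
A finitely complete category is \textbf{locally Cartesian closed} if each pullback functor $s^*$ has a right adjoint $\Pi_s$.
A functor $F$ that preserves finite limits \textbf{preserves exponentials} if each mate $F(\Pi_sB)\to\Pi_{Fs}(FB)$ is invertible.

A DFL comprehension category has \textbf{$\Pi$-types} if each $\pi_A^*$ has a right adjoint and these adjoints satisfy the Beck--Chevalley condition.
By Proposition~\ref{prop:eso}, every $s^*$ then has a right adjoint $\Pi_s$.
A morphism \textbf{preserves $\Pi$-types} if each mate $\ov F(\Pi_sB)\to\Pi_{Fs}(\ov FB)$ is invertible.
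\end{defi}

All four conditions are propositions, by (U2).
The second row is thus a consequence of the following.

\begin{prop}\label{prop:pi}
A DFL comprehension category on $\C$ has $\Pi$-types if and only if $\C$ is locally Cartesian closed.
A morphism over $F$ between such comprehension categories preserves $\Pi$-types if and only if $F$ preserves exponentials.
\end{prop}

\begin{proof}
In the canonical case every morphism is a projection, so the definitions coincide except for the Beck--Chevalley condition.
This condition is automatic.
On passing to left adjoints, the second map in~\eqref{eq:bc} is conjugate to $\Sigma_p(q^*B')\to f^*(\Sigma_gB')$, which is invertible by the pasting lemma for pullbacks.
The conjugate of an isomorphism is an isomorphism.
\end{proof}

\section{The Internal Language of Pretoposes and Toposes}\label{sec:topos}

The type formers in these rows are specified by local properties.
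The notion is due to Maietti~\cite{Mai05}, and we use the version of~\cite[Section~8]{vdW}.

\subsection{Local Properties}

\begin{defi}
A \textbf{local property} $P$ gives a proposition $P(\C)$ for each univalent category with finite limits, and a proposition $P(F)$ for each functor that preserves finite limits between categories satisfying $P$.
The latter holds for identities and is closed under composition.
Moreover, $P(\C)$ implies $P(\C/\Gamma)$ and $P(s^*)$ for all $\Gamma$ and $s$, and $P(F)$ implies $P(F/\Gamma)$ for all $\Gamma$.

A DFL comprehension category \textbf{satisfies} $P$ if all its fibers and substitution functors do.
A morphism \textbf{preserves} $P$ if all its fiber functors satisfy $P$.
\end{defi}

\begin{prop}\label{prop:local}
A DFL comprehension category on $\C$ satisfies $P$ if and only if $P(\C)$ holds.
A morphism over $F$ between such comprehension categories preserves $P$ if and only if $P(F)$ holds.
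\end{prop}

\begin{proof}
In the canonical case, both ``if'' directions are axioms of a local property.
Conversely, $1$ and $F1$ are terminal, so the domain functors $\C_1/1\to\C_1$ and $\C_2/F1\to\C_2$ are isomorphisms of categories, and $(F/1)\cdot\dom=\dom\cdot F$.
By (U1), $P(\C/1)$ therefore implies $P(\C)$, and $P(F/1)$ implies $P(F)$.
\end{proof}

\subsection{The Classes of Toposes}

The following facts are familiar, and we include a proof for completeness.

\begin{prop}\label{prop:examples}
Each of the following is a local property.
\begin{enumerate}
\item \textbf{Extensive}: $\C$ has finite coproducts, which are disjoint and stable under pullback; $F$ preserves finite coproducts.
\item \textbf{Exact}: kernel pairs in $\C$ have coequalizers, regular epimorphisms are stable under pullback, and each equivalence relation is a kernel pair; $F$ preserves regular epimorphisms.
\item $\C$ has a \textbf{subobject classifier} $\top:1\to\Omega$; $F$ preserves it.
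\item $\C$ has a \textbf{parameterized natural numbers object} $(\mathbb N,0,\mathsf{suc})$; $F$ preserves it.
That is, for all $z:b\to y$ and $h:y\to y$ there is a unique $f:b\times\mathbb N\to y$ with $\langle\id,{!}\cdot0\rangle\cdot f=z$ and $(\id\times\mathsf{suc})\cdot f=f\cdot h$.
\end{enumerate}
\end{prop}

\begin{proof}
These are propositions by (U2), and closure under identities and composition is clear.
For an object $y$ of $\C/\Gamma$, we write $p_y:y\to\Gamma$ for its structure map.

(1) and (2).
The functor $\dom:\C/\Gamma\to\C$ preserves and creates pullbacks and colimits.
It therefore preserves and reflects monomorphisms, and also regular epimorphisms, as these are the coequalizers of their kernel pairs.
So every condition on $\C$ passes to $\C/\Gamma$, except possibly the last one in (2).
For that one, let $r$ be an equivalence relation on $y$ in $\C/\Gamma$.
It is one in $\C$ too, because $\C(w,y)$ is the disjoint union of the sets $(\C/\Gamma)(t,p_y)$ for $t:w\to\Gamma$.
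So $r$ is the kernel pair of some $q:y\to y'$, and hence of the morphism $\langle p_y,q\rangle:y\to\Gamma\times y'$ over $\Gamma$.
Finally, $s^*$ preserves finite coproducts or regular epimorphisms by stability, and $F/\Gamma$ does so because it commutes with $\dom$.

(3) and (4).
We claim that $\Gamma\times-:\C\to\C/\Gamma$ preserves both structures.
Morphisms $y\to\Gamma\times\Omega$ over $\Gamma$ are morphisms $y\to\Omega$, and subobjects and pullbacks in $\C/\Gamma$ are those of $\C$.
This gives the claim for $\Omega$.
For $\mathbb N$, the product of $b$ and $\Gamma\times\mathbb N$ in $\C/\Gamma$ is $b\times\mathbb N$, so we have to check that $f$ lies over $\Gamma$ whenever $z$ and $h$ do.
It does, since $f\cdot p_y$ and $p_1\cdot p_b$ both solve the recursion with data $(p_b,\id_\Gamma)$.
Finally, for $s:\Delta\to\Gamma$ we have $s^*(\Gamma\times X)\cong\Delta\times X$ and $(F/\Gamma)(\Gamma\times X)\cong F\Gamma\times FX$, naturally in $X$.
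So $s^*$ and $F/\Gamma$ preserve the structures just found, which are unique up to isomorphism.
\end{proof}

A conjunction of local properties is local.
As in~\cite{vdW}, a \textbf{pretopos} is a finitely complete category satisfying (1) and (2), and it is \textbf{arithmetic} if it also satisfies (4).
A \textbf{$\Pi$-pretopos} is a locally Cartesian closed pretopos.
A \textbf{topos} is a $\Pi$-pretopos satisfying (3), and a \textbf{topos with $\mathbb N$} satisfies (4) as well.
The matching comprehension categories are those that satisfy the same local properties and, in the last three cases, have $\Pi$-types.
On both sides, 1-cells have to preserve everything listed.
Hence Propositions~\ref{prop:pi}, \ref{prop:local}, and~\ref{prop:examples} prove rows three to seven of Theorem~\ref{thm:main}.

\section{The Internal Language of a Family of Types}\label{sec:fam}

A family of types consists of an object of codes and a decoding of codes as types.
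We recall the two versions from~\cite[Section~9]{vdW}.
In both, an equality $t=t'$ of codes induces an isomorphism $\el(t)\cong\el(t')$, which we leave implicit.
This is harmless: codes form sets, so the isomorphism is unique, and by path induction it commutes with every family of morphisms indexed by codes.

\subsection{Families in Categories}

\begin{defi}
The structure $\FinLim^{\mathsf U}$ adds the following to $\FinLim$.

A category carries an object $u$.
A \textbf{code} over $\Gamma$ is a morphism $t:\Gamma\to u$, and we put $t[s]:=s\cdot t$.
Each code comes with an object $\el(t):\C/\Gamma$ and with Cartesian morphisms $c(s,t):\el(t[s])\to_s\el(t)$ of $\C^\downarrow$, subject to (E1) and (E2) below.

A functor carries an isomorphism $F_u:Fu_1\cong u_2$, and we put $F[t]:=F(t)\cdot F_u$.
It also carries vertical isomorphisms $F_\el(t):F(\el_1(t))\cong\el_2(F[t])$, subject to (E3).
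A natural transformation $\tau:F\Rightarrow G$ has to satisfy $\tau_{u_1}\cdot G_u=F_u$ and (E4).
\begin{align}
c(\id,t)&=\id\tag{E1}\\
c(r\cdot s,t)&=c(r,t[s])\cdot c(s,t)\tag{E2}\\
F(c_1(s,t))\cdot F_\el(t)&=F_\el(t[s])\cdot c_2(Fs,F[t])\tag{E3}\\
\tau_{\el_1(t)}\cdot G_\el(t)&=F_\el(t)\cdot c_2(\tau_\Gamma,G[t])\tag{E4}
\end{align}
Identity functors carry identities, and composites carry
\begin{equation}\label{eq:comp}
(F\cdot H)_u=H(F_u)\cdot H_u,\qquad(F\cdot H)_\el(t)=H(F_\el(t))\cdot H_\el(F[t]).
\end{equation}
\end{defi}

\subsection{Families in Comprehension Categories}

A \textbf{term} of a type $A$ is a section $t$ of $\pi_A$.
Its substitution $s^*t$ is the term of $s^*A$ with $s^*t\cdot\chi(\ov s)=s\cdot t$.
We use four vertical comparison maps, each determined by the equation next to it.
\begin{align*}
i&:A\to\id^*A, & i\cdot\ov{\id}&=\id,\\
j&:r^*s^*A\to(r\cdot s)^*A, & j\cdot\ov{r\cdot s}&=\ov r\cdot\ov s,\\
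k&:\ov F(s^*A)\to(Fs)^*\ov FA, & k\cdot\ov{Fs}&=\ov F(\ov s),\\
l&:\ov FA\to\tau_\Gamma^*\,\ov GA, & l\cdot\ov{\tau_\Gamma}&=\ov\tau_A.
\end{align*}

\begin{defi}
The structure $\DFL^{\mathsf U}$ adds the following to $\DFL$.

A comprehension category carries a type $u:\D(1)$.
Let $w_\Gamma:u_\Gamma\to u$ be the chosen Cartesian morphism over $\Gamma\to1$.
A \textbf{code} over $\Gamma$ is a term $t$ of $u_\Gamma$.
For $s:\Delta\to\Gamma$ we put $t[s]:=s^*t\cdot\chi(m)$, where $m:s^*u_\Gamma\to u_\Delta$ is the vertical map with $m\cdot w_\Delta=\ov s\cdot w_\Gamma$.
Each code comes with a type $\el(t):\D(\Gamma)$ and with vertical isomorphisms $\sigma(s,t):s^*\el(t)\cong\el(t[s])$, subject to (E1$'$) and (E2$'$).

A morphism carries an isomorphism $F_u:\ov Fu_1\cong u_2$ over $F1\cong1$.
We put $F[t]:=F(t)\cdot F_\chi(u_{1,\Gamma})\cdot\chi_2(n)$, where $n:\ov F(u_{1,\Gamma})\to u_{2,F\Gamma}$ is the vertical map with $n\cdot w_{F\Gamma}=\ov F(w_\Gamma)\cdot F_u$.
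The morphism also carries vertical isomorphisms $F_\el(t):\ov F(\el_1(t))\cong\el_2(F[t])$, subject to (E3$'$).
A 2-cell has to satisfy $\ov\tau_{u_1}\cdot G_u=F_u$ and (E4$'$).
\begin{align}
i\cdot\sigma(\id,t)&=\id\tag{E1$'$}\\
j\cdot\sigma(r\cdot s,t)&=r^*(\sigma(s,t))\cdot\sigma(r,t[s])\tag{E2$'$}\\
k\cdot(Fs)^*(F_\el(t))\cdot\sigma_2(Fs,F[t])&=\ov F(\sigma_1(s,t))\cdot F_\el(t[s])\tag{E3$'$}\\
l\cdot\tau_\Gamma^*(G_\el(t))\cdot\sigma_2(\tau_\Gamma,G[t])&=F_\el(t)\tag{E4$'$}
\end{align}
Identities carry identities, and composites are as in~\eqref{eq:comp}, with $\ov H(-)$ in place of $H(-)$.
\end{defi}

\subsection{Comparing the Two Notions}

Vertical isomorphisms $\sigma:s^*A\cong B$ correspond bijectively to Cartesian morphisms $c:B\to_sA$ via $\sigma\cdot c=\ov s$.
So a family $\sigma(s,t)$ is the same as a family of Cartesian morphisms $c(s,t):\el(t[s])\to_s\el(t)$ of $\D$.

\begin{prop}\label{prop:translate}
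Under this correspondence, each of \textup{(E1$'$)--(E4$'$)} is equivalent to its unprimed version, read in the displayed categories with $\ov F$ and $\ov\tau$ acting on types and their morphisms.
\end{prop}

\begin{proof}
Two vertical morphisms are equal if and only if their composites with a given Cartesian morphism are.
We compose each equation with the relevant $c$, and we simplify with $\sigma\cdot c=\ov s$ and $s^*(v)\cdot\ov s=\ov s\cdot v$.
\begin{itemize}
\item Composing (E1$'$) with $c(\id,t)$ gives $\id=c(\id,t)$.
\item Let $v$ be the right side of (E2$'$). Composing the left side with $c(r\cdot s,t)$ gives $\ov r\cdot\ov s$, which equals $v\cdot c(r,t[s])\cdot c(s,t)$. The right side gives $v\cdot c(r\cdot s,t)$. Cancelling the isomorphism $v$ leaves (E2).
\item Composing the left side of (E3$'$) with $c_2(Fs,F[t])$ gives $\ov F(\ov s)\cdot F_\el(t)$, which equals $\ov F(\sigma_1(s,t))\cdot\ov F(c_1(s,t))\cdot F_\el(t)$. Cancelling the isomorphism $\ov F(\sigma_1(s,t))$ on both sides leaves (E3).
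\item Composing the left side of (E4$'$) with $c_2(\tau_\Gamma,G[t])$ gives $\ov\tau_{\el_1(t)}\cdot G_\el(t)$, so we obtain (E4).\qedhere
\end{itemize}
\end{proof}

It remains to apply $\chi$.

\begin{problem}\label{prob:fam}
To construct an isomorphism $e:\DFL^{\mathsf U}\cong\FinLim^{\mathsf U}$.
\end{problem}

\begin{construction}{prob:fam}\label{con:fam}
By Construction~\ref{con:lex}, only the added data have to be compared.
Given a morphism over $F$ and $\varphi:\ov FA\to_sB$, put
\[
|\varphi|:=F_\chi(A)\cdot\chi_2(\varphi)\;:\;F\pi_A\to_s\pi_B.
\]
This is a bijection that preserves and reflects invertibility.
Equations~\eqref{eq:mor} and~\eqref{eq:cell} give
\begin{equation}\label{eq:bar}
|\ov F(\alpha)\cdot\varphi\cdot\beta|=F(\chi_1\alpha)\cdot|\varphi|\cdot\chi_2(\beta),\qquad
|\ov\tau_A\cdot\psi|=\tau_{\Gamma.A}\cdot|\psi|.
\end{equation}
For a composite over $F\cdot H$, equation~\eqref{eq:mor} for $H$ gives
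\begin{equation}\label{eq:barcomp}
|\ov H(\varphi)\cdot\psi|=H(|\varphi|)\cdot|\psi|.
\end{equation}

Since $\chi(w_\Gamma)$ is a pullback square over $\Gamma\to1$, the assignment $t^\flat:=t\cdot\chi(w_\Gamma)$ is a bijection from terms of $u_\Gamma$ to morphisms $\Gamma\to1.u$.
It respects both operations on codes:
\[
t[s]^\flat=s^*t\cdot\chi(\ov s\cdot w_\Gamma)=s\cdot t^\flat,\qquad
F[t]^\flat=F(t)\cdot|\ov F(w_\Gamma)\cdot F_u|=F(t^\flat)\cdot|F_u|.
\]
We may therefore define $e$ by the following table, in which the last four entries on the left are taken at $t$ and those on the right at $t^\flat$ whenever they depend on a code.
\[
\begin{array}{c|c}
\DFL^{\mathsf U}&\FinLim^{\mathsf U}\\\hline
u&1.u\\
\el(t)&\pi_{\el(t)}\\
c(s,t)&\chi(c(s,t))\\
F_u&|F_u|\\
F_\el(t)&|F_\el(t)|
\end{array}
\]
Each line is an equivalence of types, given the lines above it.
For the first three lines, the proof of Proposition~\ref{prop:obj} shows that $\chi$ is an equivalence on objects and morphisms, so it also reflects Cartesian morphisms, and $\dom:\C/1\to\C$ is an isomorphism.
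For the last two lines we use that $|-|$ is bijective; in the case of $F_u$, the square over $F1\to1$ commutes automatically.

Since $\chi$ and $|-|$ are injective on morphisms, Proposition~\ref{prop:translate} and~\eqref{eq:bar} show that each of (E1$'$)--(E4$'$) holds on the left if and only if its unprimed version holds on the right.
Likewise, $\ov\tau_{u_1}\cdot G_u=F_u$ is equivalent to $\tau_{1.u_1}\cdot|G_u|=|F_u|$.
Thus $e$ is an equivalence on objects, 1-cells, and 2-cells.
It preserves identities because $|\id|=\id$ for an identity morphism, and it preserves the composites~\eqref{eq:comp} by~\eqref{eq:barcomp}.
\end{construction}

This proves the eighth row.

\section{The Internal Language of a Topos Universe}\label{sec:univ}

Let $S$ and $T$ be the restrictions of $\DFL^{\mathsf U}$ and $\FinLim^{\mathsf U}$ to the objects and 1-cells that satisfy the conditions for toposes with $\mathbb N$.
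By Propositions~\ref{prop:pi} and~\ref{prop:local}, Construction~\ref{con:fam} restricts to an isomorphism $e:S\cong T$.

Following Streicher~\cite{Str05}, a \textbf{universe} in~\cite[Section~10]{vdW} is a family of types in a topos with $\mathbb N$ that is equipped with codes for $\mathbb N$, for $\Omega$, for all monomorphisms, and for dependent sums and products of coded types.
Each code comes with an isomorphism from its decoding to the intended object, and the codes are stable under substitution.
A 1-cell has to preserve these data, and there is no further condition on 2-cells.
Only the shape of this definition matters to us, so we treat all definitions of that shape at once.

\begin{defi}
A \textbf{closure structure} $K$ on $T$ gives a type $K(y)$ for each object $y$ of $\int T$, and a proposition $K(f;\kappa_1,\kappa_2)$ for each 1-cell $f:y_1\to y_2$ and all $\kappa_1:K(y_1)$ and $\kappa_2:K(y_2)$.
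These propositions hold for identities and are closed under composition.

The structure $T_K$ has the pairs $(y,\kappa)$ as objects, the 1-cells of $T$ that satisfy $K$, and all 2-cells of $T$ between these.
The structure $S_K$ is defined in the same way from the types $K(ex)$ and the propositions $K(ef;\kappa_1,\kappa_2)$.
\end{defi}

When $K$ consists of the codes above, $\int T_K$ is the bicategory of toposes with $\mathbb N$ and a universe.
Its type theoretic counterpart is defined in~\cite[Section~10]{vdW} by reindexing: the codes of a comprehension category are those of the induced family on $1.u$, and likewise for their preservation.
That bicategory is $\int S_K$.

\begin{problem}\label{prob:univ}
To construct an isomorphism $S_K\cong T_K$ for each closure structure $K$.
\end{problem}

\begin{construction}{prob:univ}
Send $(x,\kappa)$ to $(ex,\kappa)$ and $f$ to $ef$.
These maps are equivalences, because they apply an equivalence to the first component of a dependent pair and keep the second.
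The conditions on 2-cells are those of $S$ and $T$.
Identities and composites are preserved, because $e$ preserves them and $K$ is a proposition on 1-cells.
\end{construction}

With Construction~\ref{con:sip}, this completes the proof of Theorem~\ref{thm:main}.

\section{Related Work}\label{sec:related}

The nine biequivalences, and the bicategories that they compare, are due to van der Weide~\cite{vdW}.
The first two are univalent versions of the theorem of Clairambault and Dybjer~\cite[Theorem~6.1]{CD14}.
The conclusion of Proposition~\ref{prop:eso} is central to both papers, where it is obtained from $\Sigma$-types and identity types.
The observations behind Propositions~\ref{prop:pi} and~\ref{prop:local}, and the action of Construction~\ref{con:fam} on objects, already occur in~\cite{vdW} as ingredients of displayed pseudofunctors.
What changes here is that no inverse pseudofunctor, unit, or counit has to be built from them.

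The closest precedents for Propositions~\ref{prop:cell} and~\ref{prop:mor} are in the work of Ahrens, Lumsdaine, and North~\cite{ALN24}.
They compare full comprehension categories with display map categories, and they observe that the lift of a functor is unique up to unique isomorphism and that the lift of a natural transformation is unique.
Our two propositions are univalent forms of these observations.
They also match finitely complete categories with the comprehension categories whose types are all maps.
There this condition is a hypothesis, whereas an internal language theorem has to derive it from the type formers.
Otten and Spadetto~\cite{OS26} obtain an isomorphism of 2-categories between path categories and rooted display map categories with axiomatic identity types, unit types, and $\Sigma$-types.

The two ingredients of Proposition~\ref{prop:eso} are classical.
The bijection in its proof is the universal property of comprehension due to Lawvere~\cite{Law70} and Ehrhard~\cite{Ehr88}, and preservation of fiberwise limits is a known consequence; see Jacobs~\cite[Section~10.4]{Jac99}.
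A recent comparison of this notion with that of Jacobs is given in~\cite{DEG26}.
The fork is the standard presentation of a coalgebra for the comonad $\Gamma\times-$.
A similar presentation by a fiberwise pullback is used to prove Moens' theorem~\cite{Str18}, \cite[Appendix~A.2]{Mar26}, where the base is assumed to have finite limits and the fibration to have sums.
We are not aware of an earlier use of these ingredients to remove $\Sigma$-types from the internal language theorem.

Finally, Construction~\ref{con:sip} is an instance of the structure identity principle~\cite{CoDa13,HoTT}, applied to displayed bicategories themselves.
Proposition~\ref{prop:translate} is the usual passage between indexed categories and fibrations.

\section{Conclusion}

For a univalent category, carrying a DFL comprehension category is a property, namely that of having finite limits.
One equalizer proves this, and the biequivalences of~\cite{vdW} follow by comparing data over a fixed category, functor, and natural transformation.
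As in~\cite{vdW}, the results concern comprehension categories, and the interpretation of a syntax in them is a separate problem.
The uniqueness argument relies on the univalence of the fibers, so it does not apply as it stands to the split models of Clairambault and Dybjer.

\end{document}
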